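\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\title{Affine approximation in high dimensions\\ by averaging over radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short elementary proof is given of the Li--Naor estimate for the scale on
which a Lipschitz function from a finite dimensional normed space to a
uniformly convex space is almost affine. The same argument yields the later
estimate of Hyt\"onen and Naor, without Littlewood--Paley theory.
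\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be real Banach spaces, and write $B_X$ and $S_X$ for the closed
unit ball and the unit sphere of $X$. Given $\e\in(0,1)$, call $r\in(0,1]$
admissible if to each Lipschitz function $f:B_X\to Y$ one can associate a ball
$x+\rho B_X\subseteq B_X$ of radius $\rho\ge r$ and an affine mapping
$A:X\to Y$ with
\begin{equation}\label{eq:def r}
\sup_{z\in x+\rho B_X}\frac{\|f(z)-A(z)\|_Y}{\rho}\le \e\|f\|_{\Lip}.
\end{equation}
The {\bf modulus of affine approximability} $r^{X\to Y}(\e)$ is the supremum of
the admissible radii, or $0$ if there are none.

This notion goes back to Bates, Johnson, Lindenstrauss, Preiss and
Schechtman~\cite{BJLPS99}. For $0<\dim X<\infty$ they showed that
$r^{X\to Y}(\e)$ is positive for all $\e$ exactly when $Y$ is superreflexive.
By Pisier's renorming theorem~\cite{Pis75} (see also~\cite{BCL94}), such a space
has an equivalent norm which, for some $p\in[2,\infty)$ and $K\in[1,\infty)$,
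obeys the uniform convexity inequality
\begin{equation}\label{eq:UC}
\forall\ a,b\in Y,\quad
2\|a\|_Y^p+\frac{2}{K^p}\|b\|_Y^p\le \|a+b\|_Y^p+\|a-b\|_Y^p.
\end{equation}
In dimensions greater than one the argument of~\cite{BJLPS99} passes through an
ultrapower and gives no bound. The first explicit bound is the following theorem
of Li and Naor~\cite[Thm.~1.1]{LN13}.

\begin{theorem}[Li--Naor]\label{thm:LN}
Let $X$ be a normed space of dimension $n\in\N$, and let $Y$ be a Banach space
for which~\eqref{eq:UC} holds with $p\in[2,\infty)$ and $K\in[1,\infty)$. If
$\e\in\left(0,\frac12\right)$ then
\begin{equation}\label{eq:LN}
r^{X\to Y}(\e)\ge
\begin{cases}
\e^{(16K/\e)^p}&\text{if } n=1,\\
\e^{K^pn^{20(n+p)}/\e^{2p+2n-2}}&\text{if } n\ge 2.
\end{cases}
\end{equation}
\end{theorem}

We briefly describe the existing approaches. Li and Naor first settle the case
$n=1$ by an induction over dyadic midpoints. For $n\ge2$ they use a
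two-parameter energy to find a cube in which $f$ is almost affine along
axis-parallel lines. A second induction approximates $f$ on that cube by a
multilinear polynomial, and the cube is then shrunk until the nonlinear terms
are negligible. Hyt\"onen, Li and Naor~\cite{HLN16} (for UMD targets) and
Hyt\"onen and Naor~\cite{HN19} (for all superreflexive targets) took an analytic
route, which leads to
\begin{equation}\label{eq:HN}
\forall\ \e\in\left(0,\tfrac12\right],\quad
r^{X\to Y}(\e)\ge \exp\left(-1/\e^{c(Y)n}\right).
\end{equation}
In~\cite{HN19} a $Y$-valued Littlewood--Paley--Stein inequality is proved for
the heat semigroup. From it one derives a version of Dorronsoro's
theorem~\cite{Dor85}, and the resulting $L_p$ approximation is finally upgraded
to a uniform one. For real-valued functions, Orponen~\cite{Orp18} has given an
integral-geometric proof of Dorronsoro's theorem.

Our purpose is to give a direct proof of Theorem~\ref{thm:LN} that treats all
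dimensions at once. Its ingredients are Jensen's inequality, the fundamental
theorem of calculus and the pigeonhole principle. Say that a finite set
$V\subseteq S_X$ is a $\delta$-net of $S_X$ if every unit vector is at distance
at most $\delta$ from $V$. We will prove the following statement.

\begin{theorem}\label{thm:main}
Let $X,Y,p,K$ be as in Theorem~\ref{thm:LN} and let $\e\in(0,1)$. If $S_X$ has
an $(\e/8)$-net of cardinality $m$ then
\begin{equation}\label{eq:main}
r^{X\to Y}(\e)\ge \left(\frac{\e}{8}\right)^{m^2(4K/\e)^p}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In
Section~\ref{sec:LN} we substitute $m=2$ when $n=1$, and $m\le(17/\e)^n$ in
general, to obtain both~\eqref{eq:LN} and~\eqref{eq:HN}. We do not recover the
Dorronsoro-type inequalities of~\cite{HLN16,HN19}, which control most locations
and scales rather than a single ball. Also, like the earlier bounds,
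\eqref{eq:main} is doubly exponential in $n$.

\subsection{Bourgain's discretization theorem}\label{sec:bourgain}
Bourgain~\cite{Bou87} estimated how fine a net of $B_X$ must be in order that
its bi-Lipschitz distortion in $Y$ be comparable to that of $X$. It is shown
in~\cite[Sec.~1.1]{LN13} that Theorem~\ref{thm:LN} implies Bourgain's theorem
for superreflexive targets.

Conversely, our argument borrows from Bourgain's proof, as presented by Giladi,
Naor and Schechtman in~\cite[Sec.~2]{GNS12}. Bourgain smooths a function with
the Poisson kernel at a geometric sequence of scales, sums the norms of its
directional derivatives over a net of $S_X$, and finds by pigeonholing a scale
at which Jensen's inequality is nearly an equality. The idea of combining such a
smoothing with uniform convexity, and of using the derivative of the smoothed
function as the linear part of $A$, is due to Hyt\"onen and Naor~\cite{HN19}.
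The use of a bounded energy that must increase whenever affine approximation
fails is as in~\cite{LN13}, which follows the scheme of Cheeger, Kleiner and
Naor~\cite{CKN11}. Looking where the slope is largest is a device that appears
already in~\cite{BJLPS99}.

What we add is the choice of smoothing. In place of a Poisson or heat kernel we
average over the finitely many radii of $B_X$ that end at the points of the net.
Each of these segments has positive mass, so an average estimate on the
derivative can be integrated along it, and this gives a uniform estimate
immediately. No semigroup is needed, because we define each smoothing as an
average of the next finer one.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section $\delta\eqdef\e/8$ and $V$ is a $\delta$-net of $S_X$
with $|V|=m$. Let $W$ be the random vector $tv$, where $v\in V$ and $t\in[0,1]$
are uniformly distributed and independent. Thus $\|W\|_X\le1$, and for every
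continuous function $\psi$ on $B_X$,
\begin{equation}\label{eq:def W}
\E\left[\psi(W)\right]=\frac1m\sum_{v\in V}\int_0^1\psi(tv)\,dt.
\end{equation}
Define the energy of a linear operator $T:X\to Y$ by
\begin{equation}\label{eq:def Phi}
\Phi(T)\eqdef\sum_{v\in V}\|Tv\|_Y^p.
\end{equation}
The derivative $g'(x)$ of a $1$-Lipschitz function $g$ is an operator of norm at
most $1$, so its energy lies in $[0,m]$. We will show that $g$ is almost affine
on a ball provided that averaging $g'$ over the chosen radii of that ball loses
little energy. We will then find a scale at which little energy is lost.

Uniform convexity enters only through the next lemma. It is the standard
one-step form of Pisier's martingale inequality~\cite{Pis75} (see
also~\cite{Bal92} and~\cite[Sec.~6.3]{MN14}), and we include its proof.

\begin{lemma}\label{lem:jensen}
If $Z$ is a bounded $Y$-valued random vector with mean $\mu$ then
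$$
\E\left[\|Z-\mu\|_Y^p\right]\le
\frac{(2K)^p}{2}\Big(\E\left[\|Z\|_Y^p\right]-\|\mu\|_Y^p\Big).
$$
\end{lemma}

\begin{proof}
Apply~\eqref{eq:UC} with $a=(Z+\mu)/2$ and $b=(Z-\mu)/2$ and take expectations:
$$
2\,\E\left[\left\|\frac{Z+\mu}{2}\right\|_Y^p\right]
+\frac{2}{(2K)^p}\E\left[\|Z-\mu\|_Y^p\right]
\le \E\left[\|Z\|_Y^p\right]+\|\mu\|_Y^p.
$$
By Jensen's inequality, the first term on the left is at least $2\|\mu\|_Y^p$.
\end{proof}

\begin{lemma}\label{lem:radii}
Let $g$ be a $Y$-valued $1$-Lipschitz function of class $C^1$ on an open set
containing the ball $x+\rho B_X$. Write
$$
T\eqdef\E\left[g'(x+\rho W)\right]\quad\text{and}\quad
\Delta\eqdef\E\left[\Phi\left(g'(x+\rho W)\right)\right]-\Phi(T).
$$
Then $\Delta\ge0$ and
$$
\sup_{z\in x+\rho B_X}\frac{\|g(z)-g(x)-T(z-x)\|_Y}{\rho}
\le 2\delta+2K\left(\frac{m\Delta}{2}\right)^{1/p}.
$$
\end{lemma}

\begin{proof}
Put $h(z)=g(z)-g(x)-T(z-x)$. Then $h(x)=0$ and $h'=g'-T$, and $h$ is
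$2$-Lipschitz because $\|T\|\le1$. For each $v\in V$ apply
Lemma~\ref{lem:jensen} to $Z=g'(x+\rho W)v$, whose mean is $Tv$. Summing over
$v$ gives
\begin{equation}\label{eq:variance}
\E\left[\Phi\left(h'(x+\rho W)\right)\right]\le\frac{(2K)^p}{2}\Delta.
\end{equation}
In particular $\Delta\ge0$. Now fix $v\in V$. Keeping only the summand that
corresponds to $v$ in both~\eqref{eq:def W} and~\eqref{eq:def Phi}, we deduce
from~\eqref{eq:variance} that
\begin{equation}\label{eq:one radius}
\frac1m\int_0^1\left\|h'(x+\rho tv)v\right\|_Y^p\,dt\le\frac{(2K)^p}{2}\Delta.
\end{equation}
Hence, by the fundamental theorem of calculus and Jensen's inequality,
$$
\forall\ s\in[0,1],\quad
\frac{\|h(x+\rho sv)\|_Y}{\rho}\le\int_0^1\left\|h'(x+\rho tv)v\right\|_Y\,dt
\stackrel{\eqref{eq:one radius}}{\le}2K\left(\frac{m\Delta}{2}\right)^{1/p}.
$$
Every point of $x+\rho B_X$ is within distance $\delta\rho$ of a point
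$x+\rho sv$ with $s\in[0,1]$ and $v\in V$. As $h$ is $2$-Lipschitz, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By homogeneity it suffices to consider $f:B_X\to Y$ with $\|f\|_{\Lip}=1$. Set
\begin{equation}\label{eq:def N}
N\eqdef\left\lfloor m^2\left(\frac{4K}{\e}\right)^p\right\rfloor
\ge\frac{m^2}{2}\left(\frac{4K}{\e}\right)^p,
\end{equation}
and let $\Omega_k=\{x\in X:\ \|x\|_X<1-2\delta^k\}$ for $k\in\N$. Since
$\delta<\frac12$, we have $0\in\Omega_1$ and
$\Omega_k+\delta^kB_X\subseteq\Omega_{k+1}\subseteq B_X$.

We smooth $f$ starting from the finest scale. Let $f_{N+1}:\Omega_{N+1}\to Y$ be
the convolution of $f$ with a smooth probability density supported in
$\delta^{N+1}B_X$. For $k=N,\ldots,1$ define $f_k:\Omega_k\to Y$ by
\begin{equation}\label{eq:def fk}
f_k(x)\eqdef\E\left[f_{k+1}\left(x+\delta^kW\right)\right].
\end{equation}
These functions are $1$-Lipschitz and of class $C^1$, since both properties hold
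for $f_{N+1}$ and are preserved by~\eqref{eq:def fk}. Moreover,
\begin{equation}\label{eq:close}
\forall\ x\in\Omega_k,\quad\|f_k(x)-f(x)\|_Y\le2\delta^k.
\end{equation}
Indeed, this is clear for $k=N+1$. If it holds for $k+1$ then
by~\eqref{eq:def fk} the left hand side of~\eqref{eq:close} is at most
$2\delta^{k+1}+\delta^k\le2\delta^k$.

Next we choose points $x_k\in\Omega_k$, starting from the coarsest scale. Let
$x_1=0$, and for $k=1,\ldots,N$ let $x_{k+1}$ be a point at which the continuous
function $z\mapsto\Phi(f_{k+1}'(z))$ attains its maximum on
$x_k+\delta^kB_X$. The $N+1$ numbers $\Phi(f_k'(x_k))$ lie in $[0,m]$, so there
is $k\in\{1,\ldots,N\}$ for which
\begin{equation}\label{eq:pigeonhole}
\Phi\left(f_{k+1}'(x_{k+1})\right)-\Phi\left(f_k'(x_k)\right)\le\frac mN.
\end{equation}

Apply Lemma~\ref{lem:radii} with $g=f_{k+1}$, $x=x_k$ and $\rho=\delta^k$.
Differentiating~\eqref{eq:def fk} shows that $T=f_k'(x_k)$. An average does not
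exceed a maximum, so the choice of $x_{k+1}$ and~\eqref{eq:pigeonhole} give
$\Delta\le m/N$. Consequently, for $A(z)=f_{k+1}(x_k)+T(z-x_k)$ and every
$z\in x_k+\rho B_X$,
\begin{align*}
\frac{\|f(z)-A(z)\|_Y}{\rho}
&\le\frac{\|f(z)-f_{k+1}(z)\|_Y}{\delta^k}+\frac{\|f_{k+1}(z)-A(z)\|_Y}{\rho}\\
&\stackrel{\eqref{eq:close}}{\le}
2\delta+2\delta+2K\left(\frac{m^2}{2N}\right)^{1/p}
\stackrel{\eqref{eq:def N}}{\le}4\delta+\frac\e2=\e.
\end{align*}
The ball $x_k+\rho B_X$ is contained in $B_X$ and its radius is at least
$\delta^N$. This proves~\eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:LN}}\label{sec:LN}

It only remains to count the points of a net.

\begin{proof}[Proof of Theorem~\ref{thm:LN}]
Because $\e<\frac12$ we have $\e/8\ge\e^4$, so Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:power of eps}
r^{X\to Y}(\e)\ge\e^{4m^2(4K/\e)^p}.
\end{equation}
If $n=1$ take $V=S_X$, so that $m=2$. As $p\ge2$, the exponent
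in~\eqref{eq:power of eps} is $16(4K/\e)^p\le(16K/\e)^p$, as required.

In general, take $V$ to be a maximal $(\e/8)$-separated subset of $S_X$, which
is an $(\e/8)$-net. The open balls of radius $\e/16$ centered at its points are
disjoint and lie in $(1+\e/16)B_X$. Comparing volumes,
\begin{equation}\label{eq:net}
m\le\left(1+\frac{16}{\e}\right)^n\le\left(\frac{17}{\e}\right)^n.
\end{equation}
For $n\ge2$, using $p\le2p-2$, the exponent in~\eqref{eq:power of eps} is
therefore at most
\begin{equation*}
\frac{4\cdot17^{2n}4^pK^p}{\e^{2n+p}}
\le\frac{2^{2+10n+2p}K^p}{\e^{2n+p}}
\le\frac{K^pn^{20(n+p)}}{\e^{2p+2n-2}}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
{\em The bound~\eqref{eq:HN} follows in the same way. If
$\e\in\left(0,\frac12\right]$ then $17/\e\le\e^{-6}$,
$4K/\e\le\e^{-\log_2(8K)}$ and $\log(8/\e)\le\e^{-4}$. So, by~\eqref{eq:main}
and~\eqref{eq:net},
$$
r^{X\to Y}(\e)\ge\exp\left(-1/\e^{12n+p\log_2(8K)+4}\right).
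$$
For an arbitrary superreflexive $Y$, first pass to an equivalent norm that
satisfies~\eqref{eq:UC}. This amounts to dividing $\e$ by a constant that
depends only on $Y$, which affects only the value of $c(Y)$.}
\end{remark}

\end{document}
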